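\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Rset}{\mathbb{R}}
\begin{document}
\title{The Salesman's Square Points:\\ A Short Proof of the Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The subtour LP for the metric Travelling Salesman Problem is conjectured to have integrality gap $4/3$. Boyd and Seb\H{o} studied its square points, the $1/2$-integer solutions whose fractional edges form disjoint $4$-cycles. They proved that $10/7$ times any such point is a convex combination of tours, and that no factor below $4/3$ suffices for the whole class.

We give a simpler proof of their theorem, which also lowers the factor to the best possible value $4/3$. An explicit formula turns every perfect matching of an auxiliary cubic graph into a tour. When each edge of that graph is matched with probability $1/3$, the average tour is exactly $4/3$ times the given point. The only result the proof quotes is Edmonds' description of the perfect matching polytope.
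\end{abstract}

\section{Introduction}\label{Intro}

An instance of the \emph{metric Travelling Salesman Problem} (TSP) consists of the complete graph $K_n=(V_n,E_n)$ and costs $c\in\Rset_+^{E_n}$ obeying the triangle inequality. The goal is a cheapest Hamiltonian cycle, whose cost is written $OPT(c)$. Let $\delta(S)$ be the set of edges with exactly one end in $S$, and let $x(F):=\sum_{e\in F}x_e$. The \emph{subtour LP} minimizes $cx$ over the polytope $S^n$ defined by
\begin{align}
x(\delta(v))&=2 &&(v\in V_n),\label{deg}\\
x(\delta(S))&\ge 2 &&(\emptyset\ne S\subsetneq V_n),\label{st}\\
0\le x_e&\le 1 &&(e\in E_n).
\end{align}
Its optimal value is $LP(c)$, and its \emph{integrality gap} is the supremum of $OPT(c)/LP(c)$.

A \emph{tour} is a multiset $J$ of edges such that $(V_n,J)$ is connected and has only even degrees. Its vector of multiplicities is $\chi^J$, and $T^n$ is the convex hull of these vectors. A tour stays a tour when two copies of an edge are added, so $T^n+\Rset_+^{E_n}=T^n$. Under metric costs a tour can be shortcut to a Hamiltonian cycle at no extra cost, so $\rho x\in T^n$ implies $OPT(c)\le\rho\,cx$. The conjecture that the gap is $\frac43$ has the following equivalent form \cite{goemans}.

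\begin{conjecture}\label{conj}
For every $x\in S^n$ we have $\frac43x\in T^n$.
\end{conjecture}

Wolsey \cite{Wolsey} proved this with $\frac32$ in place of $\frac43$, and Karlin, Klein and Oveis Gharan \cite{KKO} lowered that factor by a very small constant. Points with coordinates in $\{0,\frac12,1\}$, called \emph{$\frac12$-integer}, have received special attention because they are conjectured to be the worst case \cite{SWZ}. For them the factor $1.49776$ is known \cite{KT}. Conjecture~\ref{conj} has been proved for $\frac12$-integer points whose fractional edges form disjoint triangles, by Boyd and Carr \cite{BC}. Jin, Klein and Williamson \cite{JKW} proved it for $\frac12$-integer cycle cut instances, which are defined by a condition on the tight constraints (\ref{st}).

A \emph{square point} is a $\frac12$-integer $x\in S^n$ whose edges of value $\frac12$ form node-disjoint $4$-cycles, its \emph{squares}. The class contains the $\frac12$-integer \emph{Boyd-Carr points}, that is, the $\frac12$-integer members of a family to which Conjecture~\ref{conj} can be reduced \cite{BC}. The main theorem of Boyd and Seb\H{o} \cite{BS} states that $\frac{10}7x\in T^n$ for every square point $x$. We know of no other proof of it, and of no better factor for the whole class; see also the accounts in \cite{HN,JKW}. Their argument starts from a Hamiltonian cycle supplied by a theorem of Kotzig \cite{Kotzig}. It decomposes $x$ into rainbow $1$-trees, using the $1$-tree polytope and the matroid intersection polytope. It then corrects parities through a case analysis of cuts for the $T$-join polyhedron, and averages the result with the Hamiltonian cycle.

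In this paper we prove that $\frac43x\in T^n$ for every square point $x$. From \cite{BS} we keep the idea of starting with the Hamiltonian cycle, whose existence we prove in a few lines. All the later steps are replaced by one perfect matching and formula (\ref{rule}) below.

The use of matchings has clear precedents. That the all-$\frac13$ vector of a $2$-edge-connected cubic graph is an average of perfect matchings goes back to Edmonds \cite{Edmonds} and Naddef and Pulleyblank \cite{NP}. Triangle points \cite{BC} lead to such a graph when their triangles are shrunk. Letting a matching decide both which edges to double and which to delete is an idea of M\"omke and Svensson \cite{MS}, who protect connectivity with a search order, and independently of Schalekamp, Williamson and van Zuylen \cite{SWZ}. The latter use edges with the same average multiplicities as we do, but their multigraphs need not be connected. Local patterns on four-edge cuts are central to \cite{JKW}. What we add is a cubic graph adapted to squares, together with a rule that turns \emph{each} of its perfect matchings into a connected multigraph.

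Section~\ref{tools} provides the Hamiltonian cycle and the cubic graph. Section~\ref{main} defines the tours and proves the theorem. Section~\ref{alg} derives a deterministic algorithm.

\section{Polyhedral Preliminaries and Two Tools}\label{tools}

We rely on the following classical theorem.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
Let $Q$ be a loopless graph, possibly with parallel edges. A vector $z\in\Rset_+^{E(Q)}$ is a convex combination of incidence vectors of perfect matchings if and only if $z(\delta_Q(v))=1$ for every node $v$ and $z(\delta_Q(U))\ge1$ for every node set $U$ of odd size.
\end{theorem}

Fix a square point $x$. Its \emph{support graph} $G_x$, formed by the edges with $x_e>0$, is connected by (\ref{st}). If there is no square, then $G_x$ is a Hamiltonian cycle and $x\in T^n$, so we assume that there is at least one. Call the nodes of the squares \emph{corners}, and the edges of value $1$ \emph{$1$-edges}. By (\ref{deg}), a corner meets one $1$-edge and any other node meets two. As $G_x$ is connected, the $1$-edges form node-disjoint paths, the \emph{$1$-paths}, whose ends are exactly the corners.

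\subsection{Numbering the Corners along a Hamiltonian Cycle}\label{sub:ham}

The first lemma was deduced in \cite{BS} from Kotzig's theorem \cite{Kotzig}. We prove it by the standard exchange argument.

\begin{lemma}\label{lem:ham}
$G_x$ has a Hamiltonian cycle $H$ consisting of all $1$-edges and two opposite edges of each square.
\end{lemma}

\begin{proof}
Any choice of two opposite edges in each square gives, with the $1$-edges, a set $H$ of disjoint cycles covering $V_n$. Make a choice with the fewest cycles. If there are several cycles, then some edge of $G_x$ joins two of them. This edge belongs to a square whose two chosen edges lie on different cycles. Choosing the other two edges of that square instead merges these cycles, a contradiction. \qed
\end{proof}

Delete one $1$-edge from $H$, and order $V_n$ along the remaining Hamiltonian path. This path traverses two disjoint edges of each square, one after the other. Call the later one $u_3u_4$, in the direction of traversal, and name the other two corners so that $u_1,u_2,u_3,u_4$ is the cyclic order of the square. Thus, in every square,
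\begin{equation}\label{order}
u_1u_2,\,u_3u_4\in H,\qquad u_1\text{ and }u_2\text{ precede }u_3,\qquad u_3\text{ precedes }u_4 .
\end{equation}

\subsection{A Cubic Graph}\label{sub:cubic}

Define a graph $Q$ with two nodes for each square, the \emph{pairs} $\{u_1,u_4\}$ and $\{u_2,u_3\}$. Each square $C$ gives an edge $e_C$ joining its two pairs. Each $1$-path $P$ gives an edge $e_P$ joining the pairs that contain its ends. In other words, we contract the square edges outside $H$, merge the two remaining edges of each square into one, and replace each $1$-path by an edge.

\begin{lemma}\label{lem:third}
There is a probability distribution on the perfect matchings of $Q$ under which every edge is used with probability $\frac13$.
\end{lemma}

\begin{proof}
Every node of $Q$ has degree $3$, counting possible loops twice. Let $U\subseteq V(Q)$ have odd size. Then $|\delta_Q(U)|$ is odd, and $U\neq V(Q)$ since $|V(Q)|$ is even. Let $S$ consist of the corners in the pairs of $U$ and the inner nodes of the $1$-paths having an end among these corners. Each $e_P\in\delta_Q(U)$ accounts for one $1$-edge leaving $S$, and each $e_C\in\delta_Q(U)$ for two edges of value $\frac12$. No other edge of $G_x$ leaves $S$. Hence $|\delta_Q(U)|=x(\delta(S))\ge2$ by (\ref{st}), and so $|\delta_Q(U)|\ge3$. Taking $|U|=1$ shows that $Q$ has no loops. Therefore Theorem~\ref{thm:edmonds} applies to the all-$\frac13$ vector. \qed
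\end{proof}

\section{The Tight Bound for Square Points}\label{main}

Let $N$ be a perfect matching of $Q$. We define a multiset $J_N$ of edges of $G_x$. It contains each $1$-path $P$ twice if $e_P\in N$, and once otherwise. In a square $C$, put $r_i:=1$ if the $1$-path ending at $u_i$ is doubled, and $r_i:=0$ if not. The edges of $C$ receive the following multiplicities:
\begin{equation}\label{rule}
\begin{array}{c|c|c|c}
u_1u_2 & u_2u_3 & u_3u_4 & u_4u_1\\ \hline
\quad 1-r_4\quad & \quad r_2+r_4\quad & \quad 1-r_1\quad & \quad r_1+r_4\quad
\end{array}
\end{equation}
Since $N$ covers each of the two pairs of $C$ exactly once, we have
\begin{equation}\label{match}
r_1+r_4\;=\;r_2+r_3\;=\;1-\chi^N_{e_C}\;\le\;1 .
\end{equation}

\begin{lemma}\label{lem:tour}
For every perfect matching $N$ of $Q$, the multiset $J_N$ is a tour.
\end{lemma}

\begin{proof}
Inner nodes of $1$-paths have degree $2$ or $4$. The corner $u_i$ meets $1+r_i$ copies of its $1$-edge. Adding the multiplicities (\ref{rule}), we find that $u_i$ has degree $2+2r_i$ for $i=1,2,4$. The degree of $u_3$ is $2+r_2+r_3+r_4-r_1$, which equals $2+2r_4$ by (\ref{match}). So all degrees are even.

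For connectivity, it suffices to show that every node $v$, except the first in our order, is connected in $J_N$ to an earlier node. Let $e$ be the edge by which the Hamiltonian path reaches $v$.

\smallskip\noindent
Case 1: $e$ is a $1$-edge. Then $e\in J_N$.

\smallskip\noindent
Case 2: $e$ is the edge $u_1u_2$ of a square, in either direction. If $r_4=0$, then $e\in J_N$. If $r_4=1$, then $r_1=0$ by (\ref{match}), so $J_N$ contains the other three edges of the square, and they connect the ends of $e$.

\smallskip\noindent
Case 3: $e$ is the edge $u_3u_4$ of a square, so $v=u_4$. If $r_1=0$, then $e\in J_N$. If $r_1=1$, then $u_4u_1\in J_N$, and $u_1$ precedes $u_4$ by (\ref{order}). \qed
\end{proof}

The main result now follows by taking an average.

\begin{theorem}\label{thm:main}
If $x\in S^n$ is a square point, then $\frac43x\in T^n$.
\end{theorem}

\begin{proof}
Draw $N$ from the distribution of Lemma~\ref{lem:third}. Each $1$-edge has expected multiplicity $1+\frac13=\frac43$ in $J_N$. Each $r_i$ has expectation $\frac13$, so each of the four entries of (\ref{rule}) has expectation $\frac23=\frac43\cdot\frac12$. Thus the expectation of $\chi^{J_N}$ is $\frac43x$, and every $J_N$ is a tour by Lemma~\ref{lem:tour}. \qed
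\end{proof}

Since $T^n+\Rset_+^{E_n}=T^n$, this contains the theorem of Boyd and Seb\H{o}.

\begin{corollary}
We have $\frac{10}7x\in T^n$ for every square point $x$, and in particular for every $\frac12$-integer Boyd-Carr point.
\end{corollary}

For the matching lower bound we refer to the $k$-donuts of \cite[Section~3]{BS}. These are square points $x$ with metric costs $c$ for which $OPT(c)/cx$ tends to $\frac43$ as $k$ grows. Together with Theorem~\ref{thm:main}, they close the interval $[\frac43,\frac{10}7]$ left open there.

\begin{corollary}
The integrality gap for square points is exactly $\frac43$: this is the least $\rho$ such that $\rho x\in T^n$ for all $n$ and all square points $x\in S^n$.
\end{corollary}

The proof does not extend as it stands to all Boyd-Carr points. The equality $|\delta_Q(U)|=x(\delta(S))$ and the averages of (\ref{rule}) both depend on the square edges having value $\frac12$. As noted in \cite{BS}, the reduction of \cite{BC} introduces the values $\frac14$ and $\frac34$ even when it starts from a $\frac12$-integer point. So Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj} for all $\frac12$-integer points.

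\section{A Related Algorithm}\label{alg}

The multiplicities of $J_N$ are affine functions of $\chi^N$, so the cheapest of these tours can be found without computing the distribution of Lemma~\ref{lem:third}.

\medskip\noindent
{\bf Algorithm (SQUARE)}

\smallskip\noindent
{\bf Input}: Metric costs $c$ and a square point $x$. (If $x$ has no square, return $G_x$.)

\smallskip\noindent
{\bf Output}: A Hamiltonian cycle of $K_n$.

\smallskip\noindent
1. Choose two opposite edges in each square, and apply the exchange of Lemma~\ref{lem:ham} until a Hamiltonian cycle $H$ results. Number the corners as in (\ref{order}) and build $Q$.

\smallskip\noindent
2. In each square set
\[
p(u_1):=c_{u_4u_1}-c_{u_3u_4},\qquad p(u_2):=c_{u_2u_3},\qquad p(u_3):=0,
\]
\[
p(u_4):=c_{u_2u_3}+c_{u_4u_1}-c_{u_1u_2}.
\]
Put $w(e_C):=0$ for each square $C$, and $w(e_P):=c(P)+p(s)+p(t)$ for each $1$-path $P$ with ends $s$ and $t$.

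\smallskip\noindent
3. Find a perfect matching $N$ of $Q$ of minimum $w$-weight, and shortcut $J_N$.

\begin{theorem}
(SQUARE) runs in polynomial time and returns a Hamiltonian cycle of cost at most $\frac43cx$. If $x$ is optimal for the subtour LP, this is at most $\frac43LP(c)$.
\end{theorem}

\begin{proof}
Each exchange in Step 1 reduces the number of cycles, and Step 3 takes polynomial time by Edmonds' algorithm \cite{Edmonds}. By (\ref{rule}), the edges of $J_N$ in a square cost $c_{u_1u_2}+c_{u_3u_4}+\sum_{i}r_i\,p(u_i)$. Summing over the squares and the $1$-paths gives $c(J_N)=c(H)+w(N)$ for every perfect matching $N$. So Step 3 minimizes $c(J_N)$, and this minimum is at most the average $\frac43cx$ obtained in the proof of Theorem~\ref{thm:main}. Shortcutting does not increase the cost. \qed
\end{proof}

\end{document}
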